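# Rationality of Gromov–Witten varieties of arbitrary flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=G/P$ be any flag variety in characteristic zero. We prove that the space of maps $\mathbb P^1\to X$ with prescribed values at $n$ points is a rational variety, provided all components of the degree are at least $Cn$, where $C$ depends only on $X$. The values are arbitrary, and jets may be prescribed as well. For cominuscule $X$, every irreducible component of such a space is rational, in every degree. We also show that, for general $X$, three-point Gromov–Witten varieties of small degree can be disconnected.

## 1. Introduction

Let $GW_d(x_1,\dots,x_n)$ be the fibre over $(x_1,\dots,x_n)$ of the evaluation map $\overline M_{0,n}(X,d)\to X^n$. Buch and Mihalcea [BM] asked whether it is rational for every flag variety $X$, three general points and large $d$.

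### Previous results

- Three-point rationality was proved for Grassmannians in [BM]. Chaput and Perrin [CP] proved it for all cominuscule $X$ and all $d$, for a general triple in the image of the evaluation map.
- For large $d$ and three general points, [CP] also treats orthogonal Grassmannians and adjoint varieties not of type $A$ or $G_2$. These and the cominuscule varieties are the known cases listed in [BCMP2].
- Weaker properties are known more widely. General two-point Gromov–Witten varieties are unirational or empty [BCMP1]. Rational simple connectedness is studied in [dJHS] and [Zhu]. An outline by Starr, reported in [BCMP2], gives rational connectedness for three general points, large $d$ and Picard rank one.
- For any number of points, projective spaces and quadrics are treated in [FGP]. The fixed-domain curve counts of cominuscule varieties are computed in [BP].

To my knowledge, the question of Buch and Mihalcea has remained open, even in Picard rank one.

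### New results

All fields have characteristic zero. A $K$-scheme is *rational* if it is integral and its function field is purely transcendental over $K$. It is then nonempty and geometrically integral.

Let $X=G/P$, with $G$ split semisimple. A degree is a tuple $d=(d_i)$ of degrees with respect to the Schubert divisors. Put $\delta(d)=\min_i d_i$, and write $c_1(d)$ for the anticanonical degree. Let $\operatorname{Mor}_d(X)$ be the scheme of maps $\mathbb P^1\to X$ of degree $d$.

A *datum of length $n\ge1$* over $K$ is an effective divisor $D\subset\mathbb P^1_K$ of degree $n$, possibly nonreduced, together with a morphism $x:D\to X_K$. Put $X^D=\operatorname{Mor}(D,X_K)$ and let
$$M_d(X;x)=\{f\in\operatorname{Mor}_d(X)_K:\ f|_D=x\}$$
be the scheme-theoretic fibre of $\mathrm{ev}_D:\operatorname{Mor}_d(X)_K\to X^D$.

**Theorem A.** *For every flag variety $X$ there is a constant $C$ with the following property. For every field $K$, every datum $(D,x)$ of length $n$ over $K$, and every $d$ with $\delta(d)\ge Cn$, the map $\mathrm{ev}_D$ is flat and $M_d(X;x)$ is rational of dimension $c_1(d)-(n-1)\dim X$.*

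The hypothesis is optimal up to the value of $C$, which we do not try to minimise. Indeed, projecting to the quotients of $X$ of Picard rank one and counting dimensions shows that every $d_i$ must grow linearly with $n$.

**Theorem B.** *Let $X$ be cominuscule, and let $d$ and $n$ be arbitrary.*

1. *For every datum $(D,x)$ over any field $K$, every irreducible component of $M_d(X;x)$, with its reduced structure, is rational.*
2. *If $K$ is algebraically closed and $x$ is general in the image of $\mathrm{ev}_D$, then $M_d(X;x)$ is irreducible and rational.*

The main theorem of [CP] is part 2 with $D=\{0,1,\infty\}$. Our proof does not use it.

**Corollary C.** *Work over $\mathbb C$ and let $n\geq 3$. Assume either that $\delta(d)\ge Cn$, or that $X$ is cominuscule and $H^1(f^*T_X(-n))=0$ for some map $f$ of degree $d$. Then $GW_d(x_1,\dots,x_n)$ is rational for general $x_1,\dots,x_n\in X$. Moreover, for all $\xi_1,\dots,\xi_n\in K_T(X)$,*
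$$\chi_{\overline M_{0,n}(X,d)}(\mathrm{ev}_1^*\xi_1\cdots \mathrm{ev}_n^*\xi_n)=\prod_{i=1}^n\chi_X(\xi_i).$$

The case $n=3$ answers the question of Buch and Mihalcea. Outside the cominuscule case, a restriction on the degree is necessary.

**Proposition D.** *For the variety of complete flags in $\mathbb C^5$ and $d=(2,3,3,2)$, the general three-point Gromov–Witten variety consists of two points.*

### Methods

Theorem B uses Hecke modifications, which also underlie the symmetries of quantum cohomology studied in [Be] and used in [BP]. We combine them with local triviality over Bruhat cells, as in [BCMP1].

For Theorem A, a uniform dimension estimate (§4) shows that generic behaviour is dense in *every* fibre of $\mathrm{ev}_D$. We then transfer rationality in both directions between $G/P$ and $G/B$ (§5), using the degree lift of Peterson and Woodward [Wo]. This reduces the theorem to a single variety for each group. We choose one to which the affine bundle technique of [Pe1, CP] applies (§6).

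## 2. Conventions and standard facts

Theorem A is compatible with products, so we take $G$ simple and adjoint. Fix $T\subset B\subset G$, with simple roots $\alpha_i$ ($i\in I$) numbered as in Bourbaki. Let $\omega_i$ and $\omega_i^\vee$ be the fundamental weights and coweights, and put $\rho=\sum\omega_i$.

For $\emptyset\ne S\subset I$, let $P=P_S\supset B$ be the parabolic whose Levi factor $L$ has simple roots $\alpha_i$, $i\notin S$. The base point of $X=G/P$ is $o$, and the *big cell* is $B^-o$. Line bundles $\mathcal L_\chi$ are normalised so that dominant weights give nef bundles. Thus $d_i=\deg f^*\mathcal L_{\omega_i}$ for $i\in S$. A degree on $G/B$ is identified with $\sum d_i\alpha_i^\vee$.

We have $c_1(d)=\sum \kappa_id_i$ with all $\kappa_i\ge2$. Since $T_X$ is globally generated, $\operatorname{Mor}_d(X)$ is smooth of pure dimension
$$m(d)=\dim X+c_1(d).$$
The variety $X^D$ is smooth and geometrically connected of dimension $n\dim X$. It is rational, since the maps into the big cell form an open affine space. It follows that

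$$\text{every component of }M_d(X;x)\text{ has dimension at least }m(d)-n\dim X.\tag{1}$$

We use the following standard facts.

**(F1)** The spaces $\operatorname{Mor}_d(X)$ and $\overline M_{0,n}(X,d)$ are geometrically irreducible [Th, KP]. The latter is projective with finite quotient singularities [FP].

**(F2)** Let $H$ be split semisimple, with Borel subgroup $B_H$. Every Zariski locally trivial $H$-torsor on $\mathbb P^1_K$ is isomorphic to the torsor $E_\lambda$ defined by a dominant cocharacter $\lambda$ [Gr, Ha].

Explicitly, fix any coordinate $t$ on $\mathbb P^1_K$ and a flag variety $F$ of $H$. A section of the associated bundle $F_\lambda$ is a pair
$$g:\mathbb A^1\to F,\qquad g_\infty:\mathbb P^1\setminus\{0\}\to F,\qquad g(t)=\lambda(t)g_\infty(t).$$
For $b\in B_H$, the element $\lambda(t)b\lambda(t)^{-1}$ is regular on $\mathbb A^1$. Hence $B_H$ acts on $F_\lambda$ by $g_\infty\mapsto bg_\infty$. On the fibre at $\infty$ this is the usual action.

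**(F3)** Call an $H$-torsor $E$ *rigid* if $H^1(\operatorname{ad}E)=0$. The stacks $\operatorname{Bun}_H$ and $\operatorname{Bun}_{B_H}$ of torsors on $\mathbb P^1$ are smooth. Rigid torsors are open and dense in $\operatorname{Bun}_H$, because the locus of $E_\lambda$ has codimension $h^1(\operatorname{ad}E_\lambda)$. The stack of $B_H$-torsors of a fixed degree is irreducible, because it is smooth and each such torsor degenerates to the torus torsor of that degree.

**(F4)** Let $w$ be minimal in its coset $wW_L$, and let $\gamma_1,\dots,\gamma_l$ be the positive roots made negative by $w$. A Bott–Samelson resolution $\widetilde X_w\to\overline{Bwo}$ is $B$-equivariant and is an isomorphism over $Bwo$. The complement of this orbit is a union of divisors $\Delta_1,\dots,\Delta_l$. With a suitable numbering,
$$\mathcal L_\chi|_{\widetilde X_w}=\sum_k\langle\chi,\gamma_k^\vee\rangle\Delta_k,\qquad -K_{\widetilde X_w}=\sum_k(\langle\rho,\gamma_k^\vee\rangle+1)\Delta_k .$$
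See [De] and [BK, §2.2].

## 3. Proof of Theorem B

Let $X=G/P_a$ be cominuscule, so that $\alpha_a$ has coefficient one in the highest root. The big cell is then a vector group $\mathfrak u^-$, on which $\omega_a^\vee(z)$ acts by the scalar $z^{-1}$.

By an *$X$-bundle* we mean a bundle $\mathcal X\to\mathbb P^1_K$ with fibre $X$, associated with a Zariski locally trivial $G$-torsor. Let $\operatorname{Sec}(\mathcal X)$ be its scheme of sections. Let $\operatorname{Sec}(\mathcal X;x)$ be the subscheme of sections extending a given section $x$ over a divisor $D$.

**Lemma 1.** *The scheme $\operatorname{Sec}(\mathcal X;x)$ is isomorphic to an open subscheme of $\operatorname{Sec}(\mathcal X')$ for some $X$-bundle $\mathcal X'$.*

*Proof.* Choose the coordinate so that $D=\{q=0\}\subset\mathbb A^1$, and trivialise $\mathcal X$ over $\mathbb A^1$ using (F2). Since $G(K)$ is dense in $G$, we may assume that $x$ takes values in the big cell. Extend $x$ to a polynomial $\xi\in\mathfrak u^-[t]$. The map
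$$\gamma=\omega_a^\vee(q)\exp(-\xi):\ \mathbb A^1\setminus D\longrightarrow G$$
acts on the big cell by $y\mapsto(y-\xi)/q$.

Define $\mathcal X'$ by gluing $\mathcal X|_{\mathbb P^1\setminus D}$ to $\mathbb A^1\times X$ along $\gamma$. Near $D$, the formula $\sigma=\xi+q\sigma'$ identifies the sections $\sigma$ of $\mathcal X$ extending $x$ with the sections $\sigma'$ of $\mathcal X'$ sending $D$ into the big cell. This identification holds in families, and the last condition is open. ∎

**Proposition 2.** *For every $X$-bundle $\mathcal X$, every reduced irreducible component $Z$ of $\operatorname{Sec}(\mathcal X)$ is rational.*

*Proof.* We use induction on $\dim Z$, for all $\mathcal X$ at once. If $Z$ has only one $\overline K$-point, then $Z=\operatorname{Spec}K$.

Otherwise, choose two distinct $\overline K$-points of $Z$. These sections differ at some $K$-point of $\mathbb P^1$, which we take as $\infty$. By (F2), $B$ acts on $\operatorname{Sec}(\mathcal X)$, and the evaluation $e:\operatorname{Sec}(\mathcal X)\to X$ at $\infty$ is equivariant.

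The generic point of $Z$ maps into a Bruhat cell $\Gamma=Bwo$. Since $e(Z)\ne\{o\}$, we have $\dim\Gamma>0$. A unipotent subgroup of $B$ acts simply transitively on $\Gamma$, so
$$e^{-1}(\Gamma)\simeq\mathbb A^{\dim\Gamma}\times e^{-1}(wo).$$
The set $Z\cap e^{-1}(\Gamma)$ is dense and open in $Z$, and it is a component of $e^{-1}(\Gamma)$. Thus $Z$ is birational to $\mathbb A^{\dim\Gamma}\times Z'$, where $Z'$ is a reduced component of $e^{-1}(wo)$.

By Lemma 1, $Z'$ is open in a component of some $\operatorname{Sec}(\mathcal X')$. As $\dim Z'<\dim Z$, it is rational by induction. ∎

*Proof of Theorem B.* The scheme $M_d(X;x)$ is open in $\operatorname{Sec}(\mathbb P^1\times X;x)$. Part 1 therefore follows from Lemma 1 and Proposition 2.

For part 2, let $K'$ be the function field of the closure of the image of $\mathrm{ev}_D$. The generic fibre is integral by (F1). By part 1, applied over $K'$, it is rational, and hence geometrically integral. So the general fibre is integral, and it is rational by part 1. ∎

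## 4. Generic behaviour in every fibre

From now on $X=G/P_S$ is arbitrary. The statements of this section can be checked over an algebraically closed field.

**Proposition 3.** *Let $Z\subsetneq\mathbb P^1\times X$ be closed. The maps of degree $d$ whose graph lies in $Z$ form a set of dimension at most $m(d)-\delta(d)-1$.*

*Proof.* Let $\partial X$ be the complement of the open $B$-orbit.

*Step 1: maps into $\partial X$.* We count on Bott–Samelson varieties, as in [Pe2]. Consider maps of degree $e$ that send the generic point of $\mathbb P^1$ into a fixed non-open cell $Bwo$, with $w$ minimal in its coset. Such a map lifts to $\tilde f:\mathbb P^1\to\widetilde X_w$. The integers $\nu_k=\deg\tilde f^*\Delta_k$ are nonnegative and satisfy
$$e_i=\sum_k\nu_k\langle\omega_i,\gamma_k^\vee\rangle\qquad(i\in S).$$
No $\gamma_k$ is a root of $L$, so there are finitely many possible $(\nu_k)$.

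The $B$-action shows that $\tilde f^*T_{\widetilde X_w}$ is generically generated by global sections, so its $H^1$ vanishes. By (F4), the maps with given $(\nu_k)$ form a family of dimension
$$l+\sum_k\nu_k(\langle\rho,\gamma_k^\vee\rangle+1).$$

Let $w_L$ be the longest element of $W_L$, and put $\beta_k=w_L\gamma_k$, which is a positive root. Since $-K_X=\mathcal L_{\rho+w_L\rho}$, the dimension above equals
$$l+c_1(e)-\sum_k\nu_k(\langle\rho,\beta_k^\vee\rangle-1).$$
The element $ww_L$ is not the longest element of $W$, and it makes $\alpha_i$ negative for every $i\notin S$. Hence $ww_L\alpha_j>0$ for some $j\in S$. As $ww_L\beta_k<0$, no $\beta_k$ equals $\alpha_j$. Therefore
$$\langle\rho,\beta_k^\vee\rangle-1\ \ge\ \langle\omega_j,\beta_k^\vee\rangle=\langle\omega_j,\gamma_k^\vee\rangle.$$
Since $l<\dim X$, our family has dimension at most $m(e)-1-e_j$.

*Step 2: quasi-maps into $\partial X$.* Embed $X$ in $\prod_{i\in S}\mathbb P(V_i)$, where $V_i=H^0(X,\mathcal L_{\omega_i})^*$. Let
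$$Q_d\subset\prod_{i\in S}\mathbb P\big(V_i\otimes H^0(\mathcal O_{\mathbb P^1}(d_i))\big)$$
be the closed set of tuples of vector-valued forms that satisfy the multihomogeneous equations of $X$ identically. This is Drinfeld's space of quasi-maps. It contains $\operatorname{Mor}_d(X)$. Removing common factors shows that $Q_d$ is the union of the images of
$$\operatorname{Mor}_e(X)\times\prod_i\mathbb P^{d_i-e_i},\qquad 0\le e\le d.$$

Consider the quasi-maps whose underlying map lands in $\partial X$. By Step 1, they form a finite union of sets, each of dimension at most
$$m(e)-1-e_j+\sum_i(d_i-e_i)$$
for some $e$ and $j$. Since $m(d)-m(e)\ge2\sum_i(d_i-e_i)$, this number is at most $m(d)-1-d_j\le m(d)-1-\delta(d)$.

*Step 3: degeneration.* The set $Z$ lies in the zero locus of a nonzero section
$$s\in A=H^0(\mathcal O_{\mathbb P^1}(k))\otimes H^0(X,\mathcal L)$$
for some $k\geq0$ and some ample $\mathcal L$. The space $A$ is an irreducible representation of $SL_2\times\widetilde G$, where $\widetilde G$ is the simply connected cover. In particular, all its elements are restrictions of multihomogeneous polynomials.

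The condition that $s$ vanish identically on a quasi-map is thus closed in $\mathbb P(A)\times Q_d$. It holds exactly when $s$ vanishes on the graph of the underlying map. Let $Q_d(s)$ be the fibre of this closed set over $[s]$.

Since $Q_d$ is projective, $\dim Q_d(s)$ is upper semicontinuous in $[s]$. It is also invariant under $SL_2\times\widetilde G$. Every orbit closure in $\mathbb P(A)$ contains the highest weight line $[s_0]$, so
$$\dim Q_d(s)\le\dim Q_d(s_0).$$
The zero set of $s_0$ consists of $\mathbb P^1\times\partial X$ and at most one fibre $\{t\}\times X$. Step 2 finishes the proof. ∎

**Corollary 4.** *Let $\Omega\subset X$ be dense and open. Let $\mathcal A\subset V\otimes\mathcal O_\Omega$ be a subbundle with $\bigcap_{y\in\Omega}\mathcal A_y=0$. Suppose that*
$$\delta(d)\ge(n+1)\dim V+n\dim X.$$
*Then, for every datum $x$ of length $n$, the maps $f:\mathbb P^1\to\Omega$ with $H^0(f^*\mathcal A(n))\ne0$ are nowhere dense in $M_d(X;x)$.*

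*Proof.* Let $0\ne\varphi\in V\otimes H^0(\mathcal O(n))$. The closure of $\{(t,y):\varphi(t)\in\mathcal A_y\}$ is a proper subset of $\mathbb P^1\times X$. It contains the graph of $f$ whenever $\varphi\in H^0(f^*\mathcal A(n))$.

Apply Proposition 3 and let $[\varphi]$ vary. The maps in question form a locally closed subset of $\operatorname{Mor}_d(X)$ of dimension at most
$$(n+1)\dim V+m(d)-\delta(d)-2<m(d)-n\dim X.$$
Now use (1). ∎

Let $R$ be the solvable radical of $P$. Then $H=P/R$ is the adjoint group of $L$, with Borel subgroup $B_H=B/R$.

**Proposition 5.** *Let $P'$ be $P$ or $B$, and put $X'=G/P'$ and $H'=P'/R$. Let $(D,x)$ be a datum of length $n$ for $X'$, and suppose $\delta(d)\ge3n\dim G$.*

*Then $\mathrm{ev}_D$ is flat, and $M=M_d(X';x)$ is empty or reduced of pure dimension $m(d)-n\dim X'$. Moreover, $M$ has a smooth dense open subset $M^\circ$ such that:*

1. *the evaluation $M^\circ\times(\mathbb P^1\setminus D)\to X'$ is smooth;*
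2. *the map $M^\circ\to\operatorname{Bun}_{H'}$, given by pulling back the torsor $G/R\to X'$, is smooth.*

*Proof.* We denote homogeneous bundles on $X'$ by the corresponding $P'$-modules. Since $\mathfrak g$ is simple, the conjugates of $\mathfrak p$ have zero intersection. By Corollary 4, the open set
$$M^\circ=\{f\in M: H^0(f^*\mathfrak p(n))=0\}$$
is dense in $M$.

Let $\mathfrak u$ be the nilradical of $\mathfrak p$. The Killing form gives $\mathfrak p^*\simeq\mathfrak g/\mathfrak u$. By Serre duality, $H^1(f^*(\mathfrak g/\mathfrak u)(-n-2))=0$ for $f\in M^\circ$. Passing to quotient bundles, we obtain
$$H^1(f^*T_{X'}(-k))=H^1(f^*(\mathfrak g/\mathfrak r)(-k))=0\qquad(k\le n+2).$$

The first vanishing shows that $M^\circ$ is smooth of the stated dimension, and it proves assertion 1. Thus all nonempty fibres of $\mathrm{ev}_D$ have the expected dimension. Its source and target are smooth, so it is flat and its fibres are local complete intersections. Being generically smooth, they are reduced.

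For assertion 2, consider the Atiyah sequence
$$0\to\mathfrak h'\to\mathfrak g/\mathfrak r\to T_{X'}\to0.$$
The Kodaira–Spencer map at $f$ is the composite
$$H^0(f^*T_{X'}(-D))\to H^1(f^*\mathfrak h'(-D))\to H^1(f^*\mathfrak h').$$
The first arrow is onto by the second vanishing. The second is onto because $D$ is finite. Hence the map to $\operatorname{Bun}_{H'}$ is smooth at $f$. ∎

## 5. Passing between $G/P$ and $G/B$

Say that a flag variety *has property* (R) if Theorem A holds for it. We will repeatedly use the following observation.

**(∗)** Suppose $\mathrm{ev}_D$ is flat and all its fibres are rational over the corresponding residue fields. Then the preimage of a rational locally closed subvariety of $X^D$ is rational.

Indeed, this preimage is flat over a rational base and has rational generic fibre.

In this section $P=P_S\neq B$. The projection $\pi:G/B\to G/P$ has fibre $F=H/B_H$.

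### Sections of rigid flag bundles

The torsor $E_\lambda$ is rigid exactly when $\langle\alpha,\lambda\rangle\in\{0,1\}$ for all positive roots $\alpha$ of $H$. Call such a coweight $\lambda$ *small*. On each simple factor it is zero or minuscule. Each coset of the coroot lattice of $H$ in its coweight lattice therefore contains exactly one small coweight.

The *degree* of a section $\sigma$ of $F_\lambda$ is the coweight $r$ of $H$ such that $\deg\sigma^*\mathcal L_\chi=\langle\chi,r\rangle$ for all $\chi$ in the root lattice of $H$. Write $r=\sum_{i\notin S}r_i\alpha_i^\vee$, with $r_i\in\mathbb Q$.

Let $H_\lambda\supset B_H$ be the parabolic whose Levi factor is the centraliser of $\lambda$.

**Lemma 6.** *Let $\lambda$ be small.*

1. *The sections of $F_\lambda$ of degree $-\lambda$ are exactly the constant sections with value in $H_\lambda/B_H$.*
2. *If $F$ has (R), there is a constant $C$ with the following property. Let $x$ be a section of $F_\lambda$ over a divisor $D\subset\mathbb A^1$ of degree $n$. If $r+\lambda$ lies in the coroot lattice and all $r_i\ge Cn$, then the scheme $\operatorname{Sec}_r(F_\lambda;x)$ of degree $r$ sections extending $x$ is rational, of dimension $2\sum r_i-(n-1)\dim F$.*

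*Proof.* Use coordinates $y_\alpha$ ($\alpha>0$) on the big cell of $F$, given by the root subgroups $U_{-\alpha}$. The element $\lambda(t)$ multiplies $y_\alpha$ by $t^{-\langle\alpha,\lambda\rangle}$. Put
$$Y_\lambda=\{y:\ y_\alpha=0\text{ whenever }\langle\alpha,\lambda\rangle=1\}.$$
This affine space is the big cell of $H_\lambda/B_H$.

Let $O_r$ be the open set of degree $r$ sections for which $g_\infty(\infty)$ lies in the big cell. The relation $g=\lambda g_\infty$ gives an isomorphism
$$O_r\simeq\{g\in\operatorname{Mor}_{r+\lambda}(F):\ g(\infty)\in Y_\lambda\}.\tag{2}$$
To check the degree in (2), take $\chi$ dominant and use the $T$-eigensection of $\mathcal L_\chi$ that is invertible on the big cell. Counting its zeros along $g$ and along $(g,g_\infty)$ shows that $r-\deg g$ depends only on $\lambda$. The constant section $o$ has normal bundle $\bigoplus_{\alpha>0}\mathcal O(-\langle\alpha,\lambda\rangle)$, the summand indexed by $\alpha$ being the pullback of $\mathcal L_\alpha$. So its degree is $-\lambda$, and $r-\deg g=-\lambda$.

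Every $B_H$-orbit in $F$ has $o$ in its closure, and $B_H(K)$ is dense in $B_H$. Hence any two geometric sections of degree $r$ lie in a common translate $b^{-1}O_r$, with $b\in B_H(K)$.

For $r=-\lambda$, the maps in (2) are the constants in $Y_\lambda$. The variety $H_\lambda/B_H$ equals $B_HY_\lambda$ and is fixed pointwise by $\lambda$. This proves part 1.

For part 2, (2) gives
$$\operatorname{Sec}_r(F_\lambda;x)\cap b^{-1}O_r\ \simeq\ \mathrm{ev}_{D+\infty}^{-1}(\{bx\}\times Y_\lambda)\subset\operatorname{Mor}_{r+\lambda}(F).$$
For $C$ large, the right side is rational by (R) and (∗). It has the stated dimension, because $Y_\lambda$ has codimension $\langle2\rho_H,\lambda\rangle$ in $F$. These integral open sets cover $\operatorname{Sec}_r(F_\lambda;x)$, and any two points lie in a common one. So the scheme is integral and rational. ∎

### Lifting degrees

Decompose each real coweight $d$ of $G$ as
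$$d=d^\perp+r(d),\qquad r(d)=\sum_{i\notin S}r_i(d)\alpha_i^\vee,\qquad\langle\alpha_i,d^\perp\rangle=0\quad(i\notin S).$$
The vector $d^\perp$ depends only on $\bar d=(d_i)_{i\in S}$.

Let $d$ be a degree on $G/B$, and let $f:\mathbb P^1\to G/P$ have degree $\bar d$. The lifts of $f$ of degree $d$ are the sections of degree $r(d)$ of the pulled-back $F$-bundle.

Call $f$ *rigid* if its $H$-torsor is rigid. This torsor is Zariski locally trivial, so for rigid $f$ the bundle is $F_\lambda$ with $\lambda$ small. The degrees of two lifts of $f$ differ by an element of the coroot lattice of $H$, and one lift has relative degree $-\lambda$. Thus $\lambda$ is the unique small coweight for which $r(d)+\lambda$ lies in that lattice. It depends only on $\bar d$. The degree
$$\tilde d=d^\perp-\lambda\tag{3}$$
is the *Peterson lift* of $\bar d$; compare [Wo].

By Proposition 5 and (F3), rigid maps form a dense open subset of every $M_{\bar d}(G/P;x)$ once $\delta(\bar d)\ge3n\dim G$.

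**Lemma 7 (going up).** *Suppose that $G/P$ and $F$ have (R). There is a constant $C$ such that $M_d(G/B;x)$ is rational for every datum of length $n$, provided $\delta(d)\ge Cn$ and $r_i(d)\ge Cn$ for all $i\notin S$.*

*Proof.* Take $C$ large enough for Proposition 5, Lemma 6 and property (R) of $G/P$ to apply. Consider
$$M'=M_d(G/B;x)\longrightarrow M=M_{\bar d}(G/P;\pi x).$$
The target is rational. By Lemma 6, the fibre over each rigid point is rational over its residue field, of dimension $\dim M'-\dim M$.

We claim that the preimage of the rigid locus is dense in $M'$. The stack of $B_H$-torsors corresponding to the degree $r(d)$ is irreducible by (F3). Those inducing a rigid $H$-torsor form an open substack, which is nonempty by Lemma 6. The claim follows from Proposition 5(2) with $P'=B$.

By Proposition 5, $M'$ is reduced and equidimensional. The claim and the dimension of the fibres show that every component of $M'$ dominates $M$. The generic fibre is rational, so $M'$ is integral and rational. ∎

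**Lemma 8 (going down).** *Let $\tilde d$ be the Peterson lift of $\bar d$. Suppose that $\delta(\tilde d)\ge3(n+1)\dim G$, and that $M_{\tilde d}(G/B;y)$ is rational for all data $y$ of length $n+1$ over all fields. Then $M=M_{\bar d}(G/P;x)$ is rational for all data $x$ of length $n$.*

*Proof.* Choose a $K$-point $\infty\notin D$. Let $\Lambda\subset(G/B)^D$ be the variety of lifts of $x$. It is isomorphic to $F^D$, and so is rational.

With $\lambda$ as in (3), let $P^\lambda\subset P$ be the preimage of $H_\lambda$. Let $\Sigma\subset G/B$ be the orbit of the base point under the unipotent radical of the parabolic opposite to $P^\lambda$. It is an affine space, and it maps isomorphically onto the big cell of $G/P^\lambda$.

By Proposition 5 and (∗), the following subvarieties of $\operatorname{Mor}_{\tilde d}(G/B)$ are rational:
$$N=\mathrm{ev}_{D+\infty}^{-1}(\Lambda\times G/B),\qquad N_\Sigma=\mathrm{ev}_{D+\infty}^{-1}(\Lambda\times\Sigma).$$

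Let $f$ be a rigid geometric point of $M$. By Lemma 6(1), all its lifts of degree $\tilde d$ project to the same map $f':\mathbb P^1\to G/P^\lambda$. Evaluation at $\infty$ is a bijection from these lifts onto the fibre of $G/B\to G/P^\lambda$ over $f'(\infty)$.

In particular, the image of $N\to M$ contains the dense rigid locus. Hence $M$ is nonempty and irreducible. It is reduced by Proposition 5.

Let $N^*\subset N$ be the set of $\tilde f$ such that $\pi\tilde f$ is rigid and $\tilde f(\infty)$ projects into the big cell of $G/P^\lambda$. It is the intersection of two nonempty open subsets of $N$, so its image in $M$ is dense. Each geometric point of that image has exactly one preimage in $N_\Sigma$. Thus $N_\Sigma\to M$ is dominant and generically injective. In characteristic zero, it is birational. ∎

## 6. Proof of Theorem A

**Lemma 9.** *Let $G$ have rank at least two and type other than $G_2$. Suppose that all flag varieties of proper Levi subgroups of $G$ have (R). Then $G/P_a$ has (R) for some end node $a$ of the Dynkin diagram.*

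*Proof.* Choose an end node $a$ and a node $j\ne a$ as follows.

- If $G$ has a cominuscule node, let $j$ be such a node, and let $a\neq j$ be any end node.
- In type $E_8$, take $(a,j)=(8,1)$.
- In type $F_4$, take $(a,j)=(1,4)$.

In the last two cases, $\alpha_j$ has coefficient $2$ in the highest root of $G$. It also has coefficient $2$ in the highest root of the subdiagram $I\setminus\{a\}$, which has type $E_7$ or $C_3$.

Put $P=P_a$ and $X=G/P$. Let $Q=U\rtimes L_j$ be the parabolic opposite to $P_j$. The coefficient of $-\alpha_j$ gives a grading $\operatorname{Lie}U=\mathfrak n_1\oplus\mathfrak n_2$, where $\mathfrak n_2$ may be zero. Each nonzero $\mathfrak n_k$ is an irreducible $L_j$-module [ABS]. Our choices ensure that
$$\mathfrak n_k\ne0\ \Longrightarrow\ \mathfrak n_k\cap\mathfrak p\ne0.\tag{4}$$

*The open orbit.* The orbit $\Omega=Qo$ contains the big cell. It also contains the point $s_ao$ of the irreducible divisor complementary to the big cell. Hence $X\setminus\Omega$ has codimension at least two.

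Since $Q\cap P=(U\cap P)(L_j\cap P)$, there is a smooth projection
$$p:\Omega\to Y=L_j/(L_j\cap P).$$
The flag variety $Y$ has Picard rank one, and the preimage of its big cell is the big cell of $X$. So $p$ pulls back the Schubert divisor to the Schubert divisor, and it preserves degrees of curves.

Let $U_2=\exp\mathfrak n_2$, a central subgroup of $U$. Factor $p$ as
$$\Omega_2=\Omega\longrightarrow\Omega_1=Q/(Q\cap P)U_2\longrightarrow\Omega_0=Y.$$
The vector group $\mathfrak n_k$ acts transitively on the fibres of $\Omega_k\to\Omega_{k-1}$. For $h\in L_j$, its stabiliser at any point above $ho\in Y$ is $\operatorname{Ad}(h)(\mathfrak n_k\cap\mathfrak p)$. Thus $\Omega_k\to\Omega_{k-1}$ is a torsor under the pullback of the vector bundle
$$\mathcal E_k=L_j\times^{L_j\cap P}\big(\mathfrak n_k/(\mathfrak n_k\cap\mathfrak p)\big).$$
By (4) and irreducibility, these stabilisers span $\mathfrak n_k$. So the fibres of $\mathcal E_k^*\subset\mathfrak n_k^*\otimes\mathcal O_Y$ have zero intersection. Corollary 4 therefore applies both to $\mathcal E_k^*$ on $Y$ and to $p^*\mathcal E_k^*$ on $\Omega$.

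*The spaces of maps.* Let $(D,x)$ have length $n$, and let $d\ge Cn$ with $C$ large. After translating by an element of $G(K)$, we may assume that $x(D)\subset\Omega$. Put
$$M_Y^*=\{g\in M_d(Y;px):\ H^0(g^*\mathcal E_k^*(n))=0\text{ for }k=1,2\}.$$
By Corollary 4 and the hypothesis, this is a dense open subset of a rational variety.

Let $M^*\subset M_d(X;x)$ be the open set of maps $f$ with image in $\Omega$ and with $pf\in M_Y^*$. By Proposition 5(1), the maps avoiding $X\setminus\Omega$ are dense in $M_d(X;x)$. Corollary 4 then shows that $M^*$ is dense.

For $g\in M_Y^*$, Serre duality gives $H^1(g^*\mathcal E_k(-D))=0$. Lift $g$ first to $\Omega_1$ and then to $\Omega_2$, with the prescribed values on $D$. At step $k$ the lifts exist and form an affine space under $H^0(g^*\mathcal E_k(-D))$. By cohomology and base change, $M^*\to M_Y^*$ is a composite of two torsors under vector bundles. Hence $M^*$ is rational. Since $M_d(X;x)$ is reduced, it is rational too. Proposition 5 gives the dimension and flatness. ∎

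*Proof of Theorem A.* By Proposition 5, only rationality needs proof.

In rank one, $X=\mathbb P^1$. We may take $D=\{q=0\}\subset\mathbb A^1$ and represent $x$ by a polynomial $\xi$ of degree less than $n$. Then $M_d(X;x)$ is open in the projective space of pairs $(u,v)$ of polynomials of degree at most $d$ with $u\equiv\xi v\pmod q$. For $d\ge n$ it contains $(\xi+t^{d-n}q,1)$, so it is rational.

We now use induction on the rank, treating $G_2$ after all other types. This is legitimate because $G_2$ is never a factor of a proper Levi subgroup of a simple group. We use the fact that the inverse Cartan matrix of a connected Dynkin diagram has positive entries.

*Step 1: $G/P_a$ has (R) for some end node $a$.* Outside type $G_2$, this is Lemma 9. The variety $G_2/P_1$ is the split five-dimensional quadric, already treated as a flag variety of type $B_3$.

*Step 2: $G/P_b$ has (R) for every node $b$.* Let $b\ne a$. By (3), the Peterson lift of a degree $e$ on $G/P_b$ is
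$$\tilde d=\frac{e}{\langle\omega_b,\omega_b^\vee\rangle}\,\omega_b^\vee-\lambda,$$
where $\lambda$ ranges over a finite set. All coordinates of $\omega_b^\vee$ in the basis of simple coroots are positive.

Now compute $r$ with respect to $S=\{a\}$. The vector $r(\omega_b^\vee)$ is the fundamental coweight at $b$ of the diagram $I\setminus\{a\}$. This diagram is connected, so all $r_i(\omega_b^\vee)$ are positive.

Thus every $\tilde d_i$ and every $r_i(\tilde d)$ grows linearly with $e$. If $e\ge Cn$ with $C$ large, Lemma 7 for $P_a$ applies to $\tilde d$ and to all data of length $n+1$. Lemma 8 for $P_b$ then gives (R) for $G/P_b$.

*Step 3: $G/B$ has (R).* Identify real weights and coweights by a $W$-invariant inner product. Let $\theta_{ij}$ be the angle between $\omega_i$ and $\omega_j$. Then $0<\cos\theta_{ij}<1$ for $i\ne j$.

Given $d$ with positive coordinates, choose $j$ minimising $d_j/|\omega_j|$. For $S=\{j\}$ we have $d^\perp=d_j\omega_j/|\omega_j|^2$. Hence, for $i\ne j$,
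$$r_i(d)=d_i-\frac{d_j}{|\omega_j|}\,|\omega_i|\cos\theta_{ij}\ \ge\ (1-\cos\theta_{ij})\,d_i .$$
So, for $C$ large, every $d$ with $\delta(d)\ge Cn$ satisfies the hypotheses of Lemma 7 for one of the maximal parabolics $P_j$. By Step 2, $G/B$ has (R).

*Step 4: every $G/P_S$ has (R).* Let $S\ne I$, let $\bar d=(d_j)_{j\in S}$, and put $d=\sum_{j\in S}d_j\alpha_j^\vee$. Then $d^\perp=d-r(d)$.

The coweight $-r(d)$ of $H$ takes the value $-\langle\alpha_i,d\rangle\ge0$ on each simple root $\alpha_i$ with $i\notin S$. Every connected component of $I\setminus S$ has a node adjacent to $S$, and at that node the value is at least $\delta(\bar d)$. By positivity of inverse Cartan matrices, all coordinates of $d^\perp$ are at least $\varepsilon\,\delta(\bar d)$, for some $\varepsilon>0$ depending only on $G$.

By (3), $\tilde d-d^\perp$ is bounded. Step 3 and Lemma 8 therefore apply when $\delta(\bar d)\ge Cn$ with $C$ large. ∎

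## 7. Proof of Corollary C

By (F1), $M_{0,n}\times\operatorname{Mor}_d(X)$ is a dense open subset of $\overline M_{0,n}(X,d)$. Consider the map
$$M_{0,n}\times\operatorname{Mor}_d(X)\longrightarrow M_{0,n}\times X^n.$$
Its generic fibre is $M_d(X;x)$ for the tautological datum over $K=\mathbb C(M_{0,n}\times X^n)$.

Under the first hypothesis, this fibre is rational by Theorem A. Under the second, the map is smooth at some point, and so is dominant. Its generic fibre is then integral, and it is rational by Theorem B(1).

Since $M_{0,n}$ is rational, $\overline M_{0,n}(X,d)$ is birational over $X^n$ to $X^n\times\mathbb P^N$ for some $N$. Its general fibre over $X^n$ is therefore rational.

Finally, [BM, Theorem 3.1] states the following. If $\phi:Y\to Y'$ is a surjective equivariant map of projective varieties with rational singularities, and its general fibre is rational, then $\phi_*[\mathcal O_Y]=[\mathcal O_{Y'}]$ in equivariant $K$-theory. By (F1), this applies to $\overline M_{0,n}(X,d)\to X^n$. The projection and Künneth formulas give the stated identity. ∎

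## 8. Proof of Proposition D

Let $V=\mathbb C^5$. Here $\dim\operatorname{Mor}_d(X)=30=\dim X^3$. So the general Gromov–Witten variety is finite, and by (F1) it lies in $\operatorname{Mor}_d(X)$.

Let $t_1,t_2,t_3$ be the marked points. Choose linear forms $\ell_j$ vanishing at $t_j$ with $\ell_1+\ell_2+\ell_3=0$, and put $e_j=\ell_1\ell_2\ell_3/\ell_j$.

A map of degree $d$ is a flag of subbundles $S_1\subset\dots\subset S_4\subset V\otimes\mathcal O$ of degrees $-2,-3,-3,-2$. Since $\operatorname{Ext}^1(\mathcal O(-1),\mathcal O(-2))=0$, we can write
$$S_1=\langle v\rangle,\quad S_2=\langle v,u\rangle,\quad S_4^\perp=\langle v'\rangle,\quad S_3^\perp=\langle v',u'\rangle.$$
Here $u,u'$ are linear forms and $v,v'$ are quadratic forms, with values in $V$ or $V^*$. Each is unique up to a scalar.

Fix three general flags $F^j_\bullet$. Let $p_j$ span $F_1^j$ and let $p'_j$ span $(F_4^j)^\perp$. Three general planes in $V$ admit exactly one linear relation, so the conditions $u(t_j)\in F^j_2$ determine $u$ up to a scalar. The two coefficients of $u$, together with $p_1,p_2,p_3$, form a basis of $V$. The dual statements hold for $u'$. The remaining incidence conditions say that
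$$v=\sum a_je_jp_j,\qquad v'=\sum b_je_jp'_j,\qquad\text{with all }a_j,b_j\ne0.$$

It remains to impose $S_2\subset S_3$. The quadratic form $u'\cdot u$ vanishes at three points, so it is zero. Write
$$u'\cdot p_j=c_j\ell_j,\qquad p'_j\cdot u=c'_j\ell_j,\qquad p'_i\cdot p_j=\mu_{ij},\quad\mu_{jj}=0.\tag{5}$$
Put $z_{ij}=\mu_{ij}b_ia_j+\mu_{ji}b_ja_i$. The equations $u'\cdot v=v'\cdot u=v'\cdot v=0$ become
$$\sum c_ja_j=0,\qquad\sum c'_jb_j=0,\qquad z_{12}=z_{13}=z_{23}.\tag{6}$$
Our maps thus correspond bijectively to the solutions of (6) in $\mathbb P^2\times\mathbb P^2$ with all coordinates nonzero.

The parameters $(c,c',\mu)$ may be taken general. To see this, start with general parameters and two five-dimensional spaces with bases as above. Define a pairing by (5) and by $u'(s)\cdot u(t)=s-t$. It is nondegenerate, as one sees by specialising to $c=c'=0$ and $\mu_{ij}=1$ for $i\ne j$. The flags
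$$\langle p_j\rangle\subset\langle p_j,u(t_j)\rangle\subset\langle p'_j,u'(t_j)\rangle^\perp\subset\langle p'_j\rangle^\perp$$
satisfy the open conditions used above and realise these parameters.

By Bézout's theorem, (6) has at most two isolated solutions. Now take $\mu_{ij}=1$ for all $i\ne j$. When all $a_j\ne0$, the last two equations of (6) say that, up to a common scalar,
$$b_j=a_j(a_1+a_2+a_3-2a_j)\qquad(j=1,2,3).$$
These three quadrics have no common factor. For general $c$ and $c'$, the line $\sum c_ja_j=0$ therefore meets the conic $\sum c'_jb_j=0$ in two distinct points, at which all $a_j$ and $b_j$ are nonzero. Isolated solutions of four equations on a smooth fourfold persist under deformation. Hence there are exactly two solutions for general parameters. ∎

## References

- [ABS] H. Azad, M. Barry, G. Seitz, *On the structure of parabolic subgroups*, Comm. Algebra 18 (1990).
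- [Be] P. Belkale, *Transformation formulas in quantum cohomology*, Compos. Math. 140 (2004).
- [BK] M. Brion, S. Kumar, *Frobenius Splitting Methods in Geometry and Representation Theory*, Birkhäuser, 2005.
- [BCMP1] A. Buch, P.-E. Chaput, L. Mihalcea, N. Perrin, *Finiteness of cominuscule quantum K-theory*, arXiv:1011.6658.
- [BCMP2] A. Buch, P.-E. Chaput, L. Mihalcea, N. Perrin, *Rational connectedness implies finiteness of quantum K-theory*, arXiv:1305.5722.
- [BM] A. Buch, L. Mihalcea, *Quantum K-theory of Grassmannians*, Duke Math. J. 156 (2011).
- [BP] A. Buch, R. Pandharipande, *Tevelev degrees in Gromov–Witten theory*, arXiv:2112.14824.
- [CP] P.-E. Chaput, N. Perrin, *Rationality of some Gromov–Witten varieties and application to quantum K-theory*, arXiv:0905.4394.
- [De] M. Demazure, *Désingularisation des variétés de Schubert généralisées*, Ann. Sci. École Norm. Sup. 7 (1974).
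- [dJHS] A. J. de Jong, X. He, J. Starr, *Families of rationally simply connected varieties over surfaces and torsors for semisimple groups*, arXiv:0809.5224.
- [FGP] A. Fanelli, L. Gruson, N. Perrin, *Rational curves on $V_5$ and rational simple connectedness*, arXiv:1901.06930.
- [FP] W. Fulton, R. Pandharipande, *Notes on stable maps and quantum cohomology*, Proc. Sympos. Pure Math. 62 (1997).
- [Gr] A. Grothendieck, *Sur la classification des fibrés holomorphes sur la sphère de Riemann*, Amer. J. Math. 79 (1957).
- [Ha] G. Harder, *Halbeinfache Gruppenschemata über vollständigen Kurven*, Invent. Math. 6 (1968).
- [KP] B. Kim, R. Pandharipande, *The connectedness of the moduli space of maps to homogeneous spaces*, in Symplectic Geometry and Mirror Symmetry, World Scientific, 2001.
- [Pe1] N. Perrin, *Courbes rationnelles sur les variétés homogènes*, Ann. Inst. Fourier 52 (2002).
- [Pe2] N. Perrin, *Rational curves on minuscule Schubert varieties*, J. Algebra 294 (2005).
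- [Th] J. F. Thomsen, *Irreducibility of $\overline M_{0,n}(G/P,\beta)$*, Internat. J. Math. 9 (1998).
- [Wo] C. Woodward, *On D. Peterson's comparison formula for Gromov–Witten invariants of $G/P$*, Proc. Amer. Math. Soc. 133 (2005).
- [Zhu] Y. Zhu, *Homogeneous space fibrations over surfaces*, arXiv:1111.2963.
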